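\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\m}{\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Iwasawa invariants on all even branches]{Iwasawa invariants on all even branches of residually reducible Hida families}
\author{Claude}
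\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-variable $p$-adic $L$-function of the Hida family of prime tame level $N\equiv1\pmod p$ with residual representation $1\oplus\omega^{k_0-1}$. When $p\nmid B_{k_0}$, we compute it modulo the maximal ideal, for every $N$ and on every even branch. We obtain a necessary and sufficient numerical condition for a branch to be a unit, which contains a theorem of Pollack and Wake on the trivial branch. We also find the exact distribution of the $\lambda$-invariants as $N$ varies, whether or not $p$ is regular.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The trivial branch}
Let $p\ge5$ and $N\equiv1\pmod p$ be primes, and let $k_0$ be even with $0<k_0<p-1$. In \cite{PW}, building on \cite{BP}, Pollack and Wake studied the Hida family of tame level $\Gamma_0(N)$ with residual representation $1\oplus\omega^{k_0-1}$ and Atkin--Lehner sign $-1$. Write $\T$ for its local Hecke algebra, $\T^0$ for the cuspidal quotient, $\m$ for the maximal ideal of either, and $I$ for the Eisenstein ideal.

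If $\T^0$ is Gorenstein, the family has a two-variable $p$-adic $L$-function $L^0\in\T^0\lb\Z_p^\times\rb$, defined up to $(\T^0)^\times$; this is the \emph{cuspidal normalization} of \cite{PW}. It has a branch $L^0(\omega^j)\in\T^0\lb u\rb$ for each even $j\in\Z/(p-1)\Z$. Choose a surjection $\log_N:\F_N^\times\to\F_p$ and an element $\zeta_p\in\F_N^\times$ of order $p$, and put
\[
S_j=\sum_{i=1}^{p-1}i^j\log_N(1-\zeta_p^i)\in\F_p .
\]
In particular $S_0=\log_N(p)$. The main theorem of \cite[\S1.3]{PW} assumes that
\begin{equation}\label{eq:PW}
p\nmid B_{k_0},\qquad S_{k_0-2}\ne0,\qquad S_0\ne0,
\end{equation}
and shows that $L^0(\omega^0)$ is then a unit. Formulas for the Iwasawa invariants of the members of the family follow. The proof evaluates at the trivial character, so it does not reach the other branches, or any case with $\lambda>0$. Pollack and Wake conjecture \cite[\S5.6]{PW} that $L^0(\omega^j)$ is nonzero modulo $\m$ for every even $j$ whenever $\T^0$ is Gorenstein.

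Here we treat all even branches and drop the last two conditions in \eqref{eq:PW}. For the smallest prime, our results include the following.

\begin{thm}\label{thm:five}
Let $p=5$ and $k_0=2$. For every prime $N\equiv1\pmod5$ the ring $\T^0$ is Gorenstein, and
\begin{enumerate}
\item $L^0(\omega^0)$ is a unit if and only if $5$ is not a fifth power modulo $N$;
\item $L^0(\omega^2)$ is a unit if and only if $(1+\sqrt5)/2$ is not a fifth power modulo $N$.
\end{enumerate}
For $N=11$ both branches are units. For $N=251$, where \eqref{eq:PW} fails, every specialization of $L^0(\omega^0)$ has $\mu=0$ and $\lambda=2$.
\end{thm}

\subsection{The general case}
Let $\Omega=\F_p\lb u\rb$, and let $\gamma:\Z_p^\times\to\Omega^\times$ be the character that is trivial on $\mu_{p-1}$ and sends $1+p$ to $1+u$. We also view $\gamma$ as a Galois character, through the cyclotomic character. A bar denotes the involution $1+u\mapsto(1+u)^{-1}$ of $\Omega$. Put
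\[
j^*=k_0-2-j,\qquad t=\val_p(N-1).
\]
Choose $\zeta\in\F_N^\times$ of order $p^t$ with $\zeta^{p^{t-1}}=\zeta_p$, and define
\[
\cS_j=\sum_{a\in(\Z/p^t\Z)^\times}a^j\gamma(a)\log_N(1-\zeta^a)\in\Omega/(u^{p^{t-1}}).
\]
The constant term of $\cS_j$ is $S_j$.

When $p\nmid B_{k_0}$, cyclotomic $p$-units give rise to a representation
\begin{equation}\label{eq:rho}
\rho_j=\begin{pmatrix}\omega^{k_0}&x&\theta\\0&\beta&y\\0&0&1\end{pmatrix}:G_\Q\to\mathrm{GL}_3(\Omega),\qquad\beta=\omega^{j^*+1}\gamma^{-1},
\end{equation}
constructed in \S\ref{sec:rho}. It is unramified outside $p$ and does not depend on $N$. For $\sigma$ fixing $\mu_p$, set
\[
\Theta_j(\sigma)=x(\sigma)y(\sigma)-(\beta(\sigma)-1)\theta(\sigma)\in\Omega .
\]
Let $\Fr_N$ be an arithmetic Frobenius element at $N$. Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that $p\nmid B_{k_0}$, and let $N\equiv1\pmod p$ be any prime. Then $\T^0$ is Gorenstein and, after multiplying $L^0$ by a unit of $\T^0$,
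\[
L^0(\omega^j)\equiv\Theta_j(\Fr_N)\pmod\m\qquad\text{for all even }j .
\]
Moreover, $\Theta_j(\Fr_N)\equiv c\,\cS_j\,\overline{\cS_{j^*}}\pmod{u^{p^{t-1}}}$ for a constant $c\in\F_p^\times$.
\end{thm}

We also treat $p\mid B_{k_0}$, by a reduction to tame level one (Proposition \ref{prop:irreg}). Together, the two cases give a criterion with no hypotheses. For $j=0$ it shows that the conditions \eqref{eq:PW} are necessary as well as sufficient.

\begin{thm}\label{thm:unit}
For every even $j$, the following are equivalent:
\begin{enumerate}
\item $\T^0$ is Gorenstein and $L^0(\omega^j)$ is a unit;
\item $p\nmid B_{k_0}$ and $S_jS_{k_0-2-j}\ne0$.
\end{enumerate}
\end{thm}

Let $\lambda_j(N)\in\Z_{\ge0}\cup\{\infty\}$ be the $u$-adic valuation of $L^0(\omega^j)\bmod\m$. The conjecture of Pollack and Wake says that it is finite. In that case every specialization of $L^0(\omega^j)$ has $\mu=0$ and $\lambda=\lambda_j(N)$. The next theorem involves integers $a_j\ge0$, defined in Lemma \ref{lem:soule}. They depend only on $p$ and $j$, and they vanish if $p$ satisfies Vandiver's conjecture.

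\begin{thm}\label{thm:density}
Suppose that $p\nmid B_{k_0}$. Fix an even $j$ and integers $t\ge1$ and $n\ge0$. Then $\lambda_j(N)\ge a_j+a_{j^*}$ for all $N$. Among the primes with $\val_p(N-1)=t$, those with $\lambda_j(N)\ge a_j+a_{j^*}+n$ have natural density
\[
\begin{cases}
p^{-n}\bigl(1+(1-\frac1p)\min(n,p^{t-1})\bigr)&\text{if }j\ne j^*,\\[2pt]
p^{-\lceil n/2\rceil}&\text{if }j=j^*.
\end{cases}
\]
In particular, $\lambda_j(N)$ takes arbitrarily large finite values, and the conjecture of Pollack and Wake holds on all even branches for all $N$ outside a set of density zero.
\end{thm}

\subsection{Normalizations}
The theorem of \cite{PW} is stated for the \emph{modular normalization} $L_p^+(\m)$, which exists when $\T$ is Gorenstein. For an eigenform $f$ in the family, let $\mu(f,\omega^j)$ and $\lambda(f,\omega^j)$ be the invariants of the specialization of $L_p^+(\m,\omega^j)$ at $f$. We measure $\mu$ with $\val_p(p)=1$.

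\begin{cor}\label{cor:mod}
Suppose that $p\nmid B_{k_0}$ and that $\T$ is Gorenstein, as it is if $S_{k_0-2}\ne0$. Then $I$ has a generator $\mathfrak t$. Suppose that $\Theta_j(\Fr_N)\neq0$, as is the case if $\cS_j\overline{\cS_{j^*}}\ne0$. Then every cuspidal eigenform $f$ in the family satisfies
\[
\mu(f,\omega^j)=\val_p(\mathfrak t(f)),\qquad\lambda(f,\omega^j)=\ord_u\Theta_j(\Fr_N).
\]
For each $k\ge2$ with $k\equiv k_0\pmod{p-1}$,
\[
\sum_f\mu(f,\omega^j)=\val_p(N-1)+\val_p(k),
\]
where $f$ runs over the cuspidal eigenforms over $\overline\Q_p$ of weight $k$ and level $\Gamma_0(Np)$ in the family.
\end{cor}

\subsection{Earlier work and further questions}
The idea that this $L$-function reduces to cup products of cyclotomic units is due to Sharifi \cite{Sh}. We use his map $\varpi$ (see also \cite{Bu}), together with theorems about it by Fukaya--Kato \cite{FK}, Sharifi--Venkatesh \cite{SV} and Lecouturier--Wang \cite{LW2}. The closest precedent is the work of Lecouturier and Wang \cite{LW1,LW3}, who applied $\varpi$ to Mazur's Eisenstein ideal in weight two and to even quadratic twists. Our functional $g$ is an analogue of the quotient of $K_2$ that they use. The argument of \S\ref{sec:goren} combines the method of \cite{Ri1,Ku} with the reduction of the Jacobian at $N$, as exploited by Mazur \cite{Ma}. In \S\ref{sec:nonzero} we use the derivative construction of Thaine and Kolyvagin \cite[Chapter 15]{Wa}.

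We do not prove the conjecture of Pollack and Wake for every $N$. When $p\nmid B_{k_0}$, Theorem \ref{thm:main} and \eqref{eq:minpoly} show that it is equivalent to the assertion that $\rho_j(\Fr_N)$ is never diagonalizable over $\F_p(\!(u)\!)$. The conjecture is an analytic form of Greenberg's conjecture on $\mu$-invariants. For elliptic curves over $\Q$ at Eisenstein primes, a proof of the latter has been announced by Lin and Yin \cite{LY}; we do not use it.

\subsection{Structure of the paper}
Section \ref{sec:hecke} proves the Gorenstein property. Section \ref{sec:units} constructs $\rho_j$ and finds the distribution of $\Theta_j$. Section \ref{sec:symbol} constructs an Eisenstein functional on modular symbols, evaluates it on the $L$-symbol, and shows that it is nonzero. Section \ref{sec:results} deduces the theorems.

\section{The cuspidal Hecke algebra}\label{sec:hecke}

\subsection{Setup}
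Let $X_r$ be the compact modular curve of level $\Gamma_0(N)\cap\Gamma_1(p^r)$, with Jacobian $J_r$. Let $\pi_1,\pi_N:X_r\to X_1(p^r)$ be induced by $z\mapsto z$ and $z\mapsto Nz$, and normalize $w_N$ by $\pi_1w_N=\pi_N$. Let $\Lambda$ be the Iwasawa algebra of the diamond operators in $1+p\Z_p$. Then $w_N^2$ is such a diamond operator, and $w_N\equiv-1\pmod\m$, so the image of $w_N$ in $\T$ lies in $\Lambda$.

Put $H=\varprojlim_rH_1(X_r,\Z_p)_\m$, and let $X^0$ be its plus part for complex conjugation. (It is the minus part in the cohomological notation of \cite{PW}.) We use the following facts from Hida theory and from Ohta's work \cite{Oh}; see \cite[\S\S5.1--5.3]{PW} for this tame level.

\begin{itemize}
\item[(H1)] The ring $\T^0$ is reduced, $\T^0$ and $H$ are finite free over $\Lambda$, and $H$ surjects onto each $H_1(X_r,\Z_p)_\m$. The module $X^0$ is a dualizing module for $\T^0$.
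\item[(H2)] The ideal $I$ is generated by $U_p-1$ and the $T_\ell-1-\ell\langle\ell\rangle$ for $\ell\nmid Np$. One has $\T^0/I=\Lambda/(\xi)$, where $\xi$ specializes in weight $k\equiv k_0\pmod{p-1}$ to a unit times $(1-N^{k/2})B_k/k$. If $p\nmid B_{k_0}$, then $\xi$ is a unit times $1-N\langle N\rangle^{1/2}$, so $p\nmid\xi$.
\item[(H3)] After a twist by a power of the diamond character, the Galois module $H=\varprojlim(T_pJ_r)_\m$ has generic rank two over $\T^0$, and $\Fr_\ell$ has trace $T_\ell$ and determinant $\ell\langle\ell\rangle$. It has a $G_{\Q_p}$-stable submodule $H_{\rm sub}$, free of rank one over $\T^0$. The quotient is unramified, with Frobenius acting by $U_p$.
\end{itemize}

The two-variable $L$-symbol $\cL\in X^0\lb\Z_p^\times\rb$ of \cite[\S3]{PW} is the projection to $X^0$ of
\[
\varprojlim_r\sum_{a\in(\Z/p^r\Z)^\times}U_p^{-r}\{\infty,a/p^r\}^{\rm ord}\otimes[a].
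\]
If $\T^0$ is Gorenstein and $e$ generates $X^0$, then $L^0$ is defined by $\cL=L^0e$. Modulo $\m$, passing to the $\omega^j$-branch sends $[a]$ to $a^j\gamma(a)$.

\emph{From here to the end of Section \ref{sec:symbol}, we assume that $p\nmid B_{k_0}$.} By Herbrand's theorem, the $\omega^{1-k_0}$-part of the $p$-class group of $\Q(\mu_p)$ is then zero.

\begin{lem}\label{lem:new}
An ordinary cuspidal eigenform on $X_r$ with residual representation $1\oplus\omega^{k_0-1}$ is new at $N$, and its $w_N$-eigenvalue is congruent to $-1$.
\end{lem}

\begin{proof}
For a form of tame level one, Ribet's construction \cite{Ri1} would give a nonzero $\omega^{1-k_0}$-part of the class group. So the form is new at $N$. Its coefficient $a_N$ is an eigenvalue of a Frobenius element at $N$, so $a_N\equiv1$. Finally, $w_N$ acts by $-a_N$, up to a diamond eigenvalue congruent to $1$.
\end{proof}

\subsection{The Gorenstein property}\label{sec:goren}

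\begin{prop}\label{prop:goren}
The $\T^0$-module $H$ is free of rank two. Hence $X^0$ is free of rank one and $\T^0$ is Gorenstein.
\end{prop}

\begin{proof}
The $J_r$ are semistable at $N$, so inertia at $N$ acts on $H$ through its quotient $\Z_p(1)$. Let $\tau$ be an inertia element generating this quotient, and put $\cN=\tau-1$. Then $\cN^2=0$.

We first show that $\ker\cN=\operatorname{im}\cN$ on $H$. The Deligne--Rapoport model of $X_r$ at $N$ is regular. Its special fiber consists of two copies of $X_1(p^r)$ crossing at the set $\Sigma$ of supersingular points. By \cite[\S11]{Gr}, the group $\ker\cN/\operatorname{im}\cN$ for $T_pJ_r$ is an extension of $T_pJ_1(p^r)^2$ by the $p$-part of the component group
\[
\Z[\Sigma]\Big/\Bigl(\Z[\Sigma]^{\deg=0}+\Z\sum_{s\in\Sigma}s\Bigr).
\]
The Tate module term vanishes at $\m$ by Lemma \ref{lem:new}. The operator $U_p$ multiplies degrees by $p$, so the component group also vanishes at $\m$. The claim follows because inverse limits of compact modules are exact.

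Next we construct a free submodule of $H$. Choose $\delta$ in the inertia group at $p$ with $\omega^{k_0-1}(\delta)\ne1$. Its eigenspaces give a decomposition $H=\T^0e_1\oplus H_2$, where $\T^0e_1=H_{\rm sub}$. Write the action of $\sigma\in G_\Q$ as a matrix with diagonal entries $a(\sigma),d(\sigma)$ and lower left entry $c(\sigma)\in H_2$. The traces of $\sigma$ and $\delta\sigma$ show that $a(\sigma),d(\sigma)\in\T^0$, with $a\equiv\omega^{k_0-1}$ and $d\equiv1$ modulo $\m$. Let $C\subset H_2$ be the submodule generated by the $c(\sigma)$. Then $H'=\T^0e_1\oplus C$ is Galois stable.

Let $f$ be a linear form on $C/\m C$ that kills $c(\tau)$. Then $f(c/a)$ is a cocycle with values in $\F_p(1-k_0)$ that vanishes on $G_{\Q_p}$ and is everywhere unramified. By Herbrand's theorem it is a coboundary. As it vanishes at $\delta$, it is zero, and so $f=0$. Thus $c(\tau)$ generates $C$. The module $C$ is faithful, because $\T^0$ is reduced and the representations attached to cusp forms are irreducible. So $H'$ is free with basis $e_1,\cN e_1$. In particular $\ker\cN=\operatorname{im}\cN$ on $H'$.

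The same equality therefore holds on $M=H/H'$, and so $M/\cN M\cong\cN M$. The Galois action on $M$ is by the scalars $d(\sigma)$, hence is abelian. By class field theory $\tau^{N-1}$ acts trivially, that is, $(N-1)\cN M=0$. The action on $M/\cN M$ is abelian and unramified at every prime, hence trivial. By (H2) and (H3), $M/\cN M$ is then killed by $I$. So it is a finitely generated module over the finite ring $\Lambda/(\xi,N-1)$, and $M$ is finite. Since $H'$ and $H$ are free over the two-dimensional regular ring $\Lambda$, this forces $H'=H$.
\end{proof}

\section{Cyclotomic units}\label{sec:units}

\subsection{Setup}
Fix roots of unity $\zeta_M\in\overline\Q$ with $\zeta_{Md}^d=\zeta_M$. Let $F_r=\Q(\zeta_{p^r})$ for $1\le r\le\infty$. Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $p$ and $\infty$, and let $G_r\subset G$ be the subgroup fixing $F_r$. Kummer theory identifies $H^2(G,\F_p(k_0))$ with the $\omega^{1-k_0}$-part of the class group of $F_1$ modulo $p$. With the Euler characteristic formula, this gives
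\begin{equation}\label{eq:vanish}
H^i(G,\F_p(k_0))=0\qquad\text{for all }i.
\end{equation}

For a nonzero element $v$ of a number field containing $\mu_p$, let $\kappa(v)$ be its Kummer character: $\sigma(v^{1/p})/v^{1/p}=\zeta_p^{\kappa(v)(\sigma)}$. Put $\Omega_r=\Omega/(u^{p^{r-1}})$. The group $G_r$ acts trivially on $\Omega_r(\omega^{j+1}\gamma)$, so we can view $\kappa(1-\zeta_{p^r})$ as a class with these coefficients and corestrict it to $G$. The resulting classes are compatible in $r$ and define the Soul\'e class
\[
s_j\in H^1(G,\Omega(\omega^{j+1}\gamma)).
\]
Its restriction to $G_r$ is given by
\begin{equation}\label{eq:soule}
s_j\equiv\sum_{a\in(\Z/p^r\Z)^\times}a^j\gamma(a)\,\kappa(1-\zeta_{p^r}^a)\pmod{u^{p^{r-1}}}.
\end{equation}

\begin{lem}\label{lem:soule}
For even $j$, there is an integer $a_j\ge0$ with $s_j(G_\infty)=u^{a_j}\Omega$, and the class $s_j$ is divisible by $u^{a_j}$. If $p$ satisfies Vandiver's conjecture, then $a_j=0$.
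\end{lem}

\begin{proof}
The image $s_j(G_\infty)$ is a closed subgroup. Conjugation by $G$ shows that it is stable under $1+u$, so it is an ideal. Let $v_r\in F_r^\times/F_r^{\times p}$ be the class of $\prod_{\eta\in\mu_{p-1}}(1-\zeta_{p^r}^\eta)^{\eta^j}$. It is fixed by complex conjugation, so it is trivial as soon as it becomes trivial over $F_\infty$.

If the ideal were zero, all the $v_r$ would therefore be trivial, by \eqref{eq:soule}. For $j=0$ their valuations at $p$ exclude this. For $j\ne0$, Iwasawa's theorem on local units modulo cyclotomic units \cite[Theorem 13.56]{Wa} would make a Kubota--Leopoldt series divisible by $p$, contrary to \cite{FW}. Under Vandiver's conjecture $v_1$ is already nontrivial \cite[\S8.3]{Wa}, so $a_j=0$.

The reduction of $s_j$ modulo $u^{a_j}$ is inflated from $\Gal(F_\infty/\Q)$. It is zero, because complex conjugation is central in that group and acts by $-1$.
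\end{proof}

\subsection{The representations $\rho_j$}\label{sec:rho}
Let $\beta=\omega^{j^*+1}\gamma^{-1}$, so that $\omega^{k_0}\beta^{-1}=\omega^{j+1}\gamma$. Represent the Soul\'e classes by cocycles, and put $x=\beta s_j$ and $y=\overline{s_{j^*}}$. The matrix \eqref{eq:rho} defines a homomorphism exactly when
\begin{equation}\label{eq:theta}
\theta(\sigma\sigma')=\theta(\sigma)+\omega^{k_0}(\sigma)\theta(\sigma')+x(\sigma)y(\sigma').
\end{equation}
By \eqref{eq:vanish}, such a continuous $\theta$ exists, and the resulting $\rho_j$ is unique up to conjugation by an upper unipotent matrix. For $\sigma\in G_1$, direct multiplication gives
\begin{equation}\label{eq:minpoly}
(\rho_j(\sigma)-1)(\rho_j(\sigma)-\beta(\sigma))=\begin{pmatrix}0&0&\Theta_j(\sigma)\\0&0&0\\0&0&0\end{pmatrix}.
\end{equation}
Hence $\Theta_j$ does not depend on the choices of cochains, and $\ord_u\Theta_j$ is invariant under conjugation by $G$.

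Since $\Fr_N\in G_t$, we have $\beta(\Fr_N)=1$ in $\Omega_t$. Also $\kappa(v)(\Fr_N)$ is a discrete logarithm of $v$ modulo the chosen prime above $N$. So \eqref{eq:soule} gives
\begin{equation}\label{eq:polar}
\Theta_j(\Fr_N)=c\,\cS_j\overline{\cS_{j^*}}\quad\text{in }\Omega_t,
\end{equation}
where $c\in\F_p^\times$ accounts for the choices of $\log_N$ and $\zeta$.

\subsection{The distribution of $\Theta_j$}

\begin{prop}\label{prop:haar}
One has $\ord_u\Theta_j\ge a_j+a_{j^*}$ on $G_1$. For the normalized Haar measure on $G_t\smallsetminus G_{t+1}$, the set where $\ord_u\Theta_j\ge a_j+a_{j^*}+n$ has the measure displayed in Theorem \ref{thm:density}.
\end{prop}

\begin{proof}
Let $z=u/(2+u)$, a uniformizer with $\bar z=-z$. Divide $s_j$ by $z^{a_j}$ and $s_{j^*}$ by $z^{a_{j^*}}$, and repeat the construction of \S\ref{sec:rho}. This divides $\Theta_j$ by $\pm z^{a_j+a_{j^*}}$. So we may assume that $x$ and $y$ each map $G_\infty$ onto $\Omega$. The commutator of $\sigma,\sigma'\in G_\infty$ has entries
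\begin{equation}\label{eq:comm}
x=y=0,\qquad\theta=x(\sigma)y(\sigma')-x(\sigma')y(\sigma).
\end{equation}
We work on one coset of $G_\infty$ in $G_t\smallsetminus G_{t+1}$. There $\beta$ is constant and $\beta-1$ has valuation $m=p^{t-1}$.

Suppose that $j\ne j^*$. The group $\mu_{p-1}\subset\Gal(F_\infty/\Q)$ scales $x$ and $y$ by distinct characters, so $(x,y)$ maps $G_\infty$ onto $\Omega^2$. By \eqref{eq:comm}, $\rho_j(G_\infty)$ is the full upper unipotent group. Hence $x,y,\theta$ are independent and uniformly distributed on the coset. The probability that $u^n\mid xy$ is $p^{-n}(1+n(1-\frac1p))$, which settles the case $n\le m$. For $n>m$, we need $u^m\mid xy$. Given this, $\Theta_j$ is uniformly distributed in $u^m\Omega$, which contributes a further factor $p^{m-n}$.

Suppose that $j=j^*$, so that $x=\beta s$ and $y=\bar s$ for one cocycle $s$. By \eqref{eq:theta}, $\theta+\bar\theta-s\bar s$ is a cocycle for $\omega^{k_0}$. By \eqref{eq:vanish} it vanishes on $G_1$. So there $\theta=\frac12s\bar s+\theta^-$ with $\theta^-\in z\F_p\lb z^2\rb$. By \eqref{eq:comm}, every element of $z\F_p\lb z^2\rb$ is the $\theta$-entry of a commutator. Hence $s$ and $\theta^-$ are independent and uniformly distributed on the coset. Now
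\[
\frac2{\beta+1}\,\Theta_j=s\bar s-2\,\frac{\beta-1}{\beta+1}\,\theta^- .
\]
This lies in $\F_p\lb z^2\rb$, and the last term is uniformly distributed in $z^{m+1}\F_p\lb z^2\rb$. If $2i\le m+1$, then $z^{2i}\mid\Theta_j$ exactly when $z^i\mid s$, which has probability $p^{-i}$. If $2i>m+1$, the probability is $p^{-(m+1)/2}\,p^{-(i-(m+1)/2)}=p^{-i}$ again.
\end{proof}

\section{The $L$-symbol modulo $\m$}\label{sec:symbol}

\subsection{A refined trace}
Let $U=\operatorname{Spec}\Z[1/p]$, and let $D=\Gal(\overline\F_N/\F_N)$, mapped to $G$ by the choice of $\Fr_N$. View a finite $\F_p[G]$-module $\cF$ as an \'etale sheaf on $U$, so that $H^i(U,\cF)=H^i(G,\cF)$. Let $\cF_!\subset\cF$ be the subsheaf of sections vanishing at $N$, and put $H^i_!(\cF)=H^i(U,\cF_!)$. These groups are computed by the shifted cone of the restriction map on cochains from $G$ to $D$, and there is an exact sequence
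\begin{equation}\label{eq:les}
H^{i-1}(G,\cF)\to H^{i-1}(D,\cF)\to H^i_!(\cF)\to H^i(G,\cF).
\end{equation}
All the groups are finite, so this extends to $\Omega$-modules by inverse limits. By \eqref{eq:vanish} and evaluation at $\Fr_N$,
\begin{equation}\label{eq:H2}
H^2_!(\F_p(k_0))\cong H^1(D,\F_p(k_0))\cong\F_p .
\end{equation}

Let $E_r=\Q(\zeta_{Np^r})$ and $V_r=\operatorname{Spec}\cO_{E_r}[1/p]$, with its map $\pi:V_r\to U$. The ramification index of $\pi$ above $N$ is $N-1$, which is divisible by $p$. So the trace $\pi_*\pi^*\cF\to\cF$ is zero on the stalk at $N$. It is surjective on all other stalks, and its image is $\cF_!$. We obtain maps
\[
\Tr:H^i(V_r,\cF)\to H^i_!(\cF)
\]
that lift corestriction, are transitive in $r$, and satisfy the projection formula.

Trivialize Tate twists on $V_r$ using $\zeta_p$. Then $\Tr$ and \eqref{eq:H2} define a functional
\[
g:H^2(V_r,\mu_p^{\otimes2})\cong H^2(V_r,\F_p(k_0))\longrightarrow\F_p .
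\]
It is surjective, since $U$ has $p$-cohomological dimension two. If $\sigma_d\in\Gal(E_r/\Q)$ raises roots of unity to the power $d$, then
\begin{equation}\label{eq:equiv}
g\circ\sigma_d=d^{2-k_0}g .
\end{equation}
We identify $K_2(V_r)\otimes\Z_p$ with $H^2(V_r,\Z_p(2))$ by \cite{Ta}, so that symbols become cup products. Then $g$ is a functional on $K_2(V_r)$. It is invariant under complex conjugation and compatible with norms as $r$ varies.

\subsection{Sharifi's map}
For $M$ divisible by $Np$, Sharifi's map $\varpi_M$ is defined on the homology of $X_1(M)$ relative to the cusps that do not lie over $0\in X_0(M)$. We take it with values in the plus part of $K_2(\Z[\zeta_M,1/M])\otimes\Z_p$. It sends the Atkin--Lehner transform of the Manin symbol $(c,d)$ to $\{1-\zeta_M^c,1-\zeta_M^d\}$. We follow the conventions of \cite[\S1]{LW2} and use these properties.

\begin{itemize}
\item[(S1)] One has $\varpi_M\{\infty,b/M\}=\{1-\zeta_M^b,1-\zeta_M\}$ for $M\nmid b$, and $\varpi_M\langle d\rangle=\sigma_d^{-1}\varpi_M$. The map is invariant under complex conjugation.
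\item[(S2)] On $H_1(X_1(Np),\Z_p)$, the map $\varpi_{Np}$ takes values in $K_2(V_1)\otimes\Z_p$. It is annihilated by $U_p-1$ and by $T_\ell-1-\ell\langle\ell\rangle$ for $\ell\nmid Np$.
\item[(S3)] Let $q$ be a prime. Let $\alpha$ be a class in the domain of $\varpi_{Mq}$ whose boundary lies in one orbit of $\ker((\Z/Mq\Z)^\times\to(\Z/M\Z)^\times)$. Then $\Nm\varpi_{Mq}(\alpha)=\varpi_M(\alpha')$ for some $\alpha'\in H_1(X_1(M),\Z_p)$. If $q\mid M$, one can take for $\alpha'$ the image of $\alpha$ under the natural projection.
\end{itemize}

Property (S1) follows from the definition. For (S2), see \cite[Theorem 5.2.3 and \S5.3]{FK}, and also \cite{SV} and \cite[Theorem 1.2]{LW2}. The integrality holds because the tame symbols at $N$ of $\varpi_{Np}(\alpha)$ depend only on the boundary of $\alpha$. Property (S3) is \cite[Theorem 1.1]{LW2}.

We will apply (S3) to cusps $a/Q$ of $X_1(NQ)$, where $p\mid Q$, $N\nmid Q$ and $(a,Q)=1$. Note that for $d\equiv1\pmod N$, the operator $\langle d\rangle$ sends $a/Q$ to $a'/Q$ with $a'\equiv d^{-1}a\pmod Q$.

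Define $\phi=g\circ\varpi_{Np}$ on $H_1(X_1(Np),\Z_p)$. By (S1), (S2) and \eqref{eq:equiv},
\[
\phi\circ U_p=\phi,\qquad\phi\circ\langle d\rangle=d^{k_0-2}\phi,\qquad\phi\circ T_\ell=(1+\ell^{k_0-1})\phi .
\]
The map from $X_1(Np)$ to the curve of level $\Gamma_0(N)\cap\Gamma_1(p)$ is an \'etale cover with group $\Delta=(\Z/N\Z)^\times$. In its Hochschild--Serre sequence, $U_p$ acts by $p$ on the terms $H^i(\Delta,\F_p)$. So $\phi$ descends uniquely to an ordinary functional at the lower level, as in \cite[\S5.3]{PW}. By Lemma \ref{lem:new} it is supported at $\m$. We thus obtain a linear map
\[
\phi:X^0/\m X^0\to\F_p .
\]
By (H1), it is zero only if $g\circ\varpi_{Np}$ is zero on $H_1(X_1(Np),\Z_p)$.

\subsection{The value of $\phi$ on the $L$-symbol}
We regard $\phi(\cL)$ as an $\F_p$-valued measure on $\Z_p^\times$.

\begin{lem}\label{lem:measure}
For $r\ge1$ and $p\nmid a$, one has $\phi(\cL)(a+p^r\Z_p)=g\{1-\zeta_{p^r}^a,1-\zeta_{Np^r}\}$.
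\end{lem}

\begin{proof}
The norm relations for cyclotomic units show that the right side defines a measure. Let $\nu$ be the difference of the two measures. Suppose that $r\ge2$ and $a\equiv a'\pmod{p^{r-1}}$. The class $\{a'/p^r,a/p^r\}$ on $X_1(Np^r)$ satisfies the hypothesis of (S3) with $q=p$, and its images at lower levels have no boundary. By (S1), repeated use of (S3), and $\phi\circ U_p=\phi$, we get $\nu(a+p^r\Z_p)=\nu(a'+p^r\Z_p)$. Therefore $\nu(a+p^{r-1}\Z_p)=p\,\nu(a+p^r\Z_p)=0$.
\end{proof}

\begin{prop}\label{prop:frob}
For even $j$, one has $\phi(\cL(\omega^j))=\pm\Theta_j(\Fr_N)$, with a sign independent of $j$.
\end{prop}

\begin{proof}
Write $\beta_N,x_N,y_N,\theta_N$ for the entries of $\rho_j(\Fr_N)$. Thus $\beta_N=\gamma(N)^{-1}\ne1$. The classes $\Tr\kappa(1-\zeta_{Np^r})\in H^1_!(\Omega_r(\beta))$ are compatible in $r$; let $\tilde y\in H^1_!(\Omega(\beta))$ be their limit. Lemma \ref{lem:measure}, formula \eqref{eq:soule} and the projection formula give
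\[
\phi(\cL(\omega^j))=s_j\cup\tilde y\quad\text{in }H^2_!(\Omega(\omega^{k_0}))\cong\Omega .
\]

The norm of $1-\zeta_{Np^r}$ to $F_r$ is $(1-\zeta_{p^r})/(1-\zeta_{p^r}^{1/N})$. Hence $\tilde y$ maps to $(1-\beta_N)y$ in $H^1(G,\Omega(\beta))$. This determines $\tilde y$, by \eqref{eq:les} and the vanishing of $H^0(D,\Omega(\beta))$. A class in $H^1_!$ is represented by a pair $(f,b)$, where $f$ is a cocycle on $G$ and $f(\Fr_N)=(\Fr_N-1)b$. In these terms,
\[
\tilde y=\bigl((1-\beta_N)y,\,-y_N\bigr).
\]

Up to sign, cup product with $s_j$ is the connecting map of the extension
\[
0\to\Omega(\omega^{k_0})\to W\to\Omega(\beta)\to0
\]
given by the upper left $2\times2$ block of $\rho_j$. By \eqref{eq:theta}, $\binom\theta y$ is a cocycle on $G$ with values in $W$. Lift $\tilde y$ to the pair $\bigl((1-\beta_N)\binom\theta y,\binom0{-y_N}\bigr)$. Its differential has zero component on $G$. Its component on $D$ is, up to sign, the cocycle whose value at $\Fr_N$ is
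\[
(1-\beta_N)\begin{pmatrix}\theta_N\\y_N\end{pmatrix}-\begin{pmatrix}0&x_N\\0&\beta_N-1\end{pmatrix}\begin{pmatrix}0\\-y_N\end{pmatrix}=\begin{pmatrix}\Theta_j(\Fr_N)\\0\end{pmatrix}.
\]
By the definition of \eqref{eq:H2}, this proves the proposition.
\end{proof}

\subsection{Non-vanishing of $\phi$}\label{sec:nonzero}
Kummer theory gives an exact sequence
\begin{equation}\label{eq:pic}
0\to\Pic(V_r)\otimes\mu_p\to H^2(V_r,\mu_p^{\otimes2})\to\bigoplus_{\mathfrak p\mid p}\mu_p .
\end{equation}
The first map has the following description in $K$-theory \cite[\S6]{Ta}, obtained by comparing the localization sequences for $\Z_p(2)$ and $\mu_p^{\otimes2}$. Suppose that the tame symbols $\partial_{\mathfrak l}\mathbf x$ of $\mathbf x\in K_2(E_r)$ lie in $\mu_p$ for all $\mathfrak l\nmid p$. Then $p\mathbf x\in K_2(V_r)$, and its class in $H^2(V_r,\mu_p^{\otimes2})$ is
\begin{equation}\label{eq:tate}
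\pm\sum_{\mathfrak l}[\mathfrak l]\otimes\partial_{\mathfrak l}\mathbf x .
\end{equation}

The subgroup $\mu_{p-1}\subset\Gal(E_r/\Q(\zeta_N))$ acts on the last term of \eqref{eq:pic} by $\omega$, and $\omega\ne\omega^{2-k_0}$. Since $g$ is surjective, \eqref{eq:equiv} shows that $\chi(\mathfrak a)=g([\mathfrak a]\otimes\zeta_p)$ is a nonzero character of $\Pic(V_r)$. We view it as an unramified character of $G_{E_r}$. By norm compatibility, it is the restriction of the character for $r=1$.

\begin{prop}\label{prop:nonzero}
The functional $\phi$ is nonzero.
\end{prop}

\begin{proof}
Suppose that $\phi=0$. By (S3), $g\circ\varpi_{Np^r}$ then vanishes on $H_1(X_1(Np^r),\Z_p)$ for every $r$. Fix $r$ and a prime $\ell\equiv1\pmod{Np^r}$. Put $E=E_r$ and $E'=E(\zeta_\ell)$, and let $\Nm$ denote the norm from $E'$ to $E$. Let $h$ be a primitive root modulo $\ell$, and let $\tau\in\Gal(E'/E)$ send $\zeta_\ell$ to $\zeta_\ell^h$. For $a$ prime to $p\ell$, put
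\[
\epsilon=1-\zeta_{p^r\ell}^a,\qquad v=1-\zeta_{Np^r\ell}.
\]
These are units of norm $1$. Modulo the primes above $\ell$, they are congruent to $1-\zeta_{p^r}^a$ and $1-\zeta_{Np^r}$.

Apply (S3) with $q=\ell$ to the classes $\{a/p^r\ell,\,a'/p^r\ell\}$, where $a'\equiv a\pmod{p^r}$ and $\ell\nmid a'$. This shows that $g(\Nm\{\tau^i\epsilon,v\})$ is independent of $i$. The operator $\mathbf D=\sum_{i=0}^{\ell-2}i\tau^i$ has degree divisible by $p$, so
\begin{equation}\label{eq:zero}
g(\Nm\{\epsilon^{\mathbf D},v\})=0 .
\end{equation}
By Hilbert's Theorem 90, write $\epsilon=b^{\tau-1}$. Then $\epsilon^{\mathbf D}=b^{\ell-1}/\Nm b$. Since $\Nm v=1$,
\[
\Nm\{\epsilon^{\mathbf D},v\}=p\mathbf x,\qquad\text{where }\mathbf x=\tfrac{\ell-1}p\Nm\{b,v\}.
\]

We compute the tame symbols of $\mathbf x$. The divisor of $b$ is $\tau$-invariant. So at a prime not above $\ell$, the tame symbol is a power of $\Nm v$, and is trivial. A prime $\mathfrak l\mid\ell$ is totally ramified in $E'$; let $n$ be the valuation of $b$ above it. Using the uniformizer $1-\zeta_\ell$, we find in the residue field that
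\[
\epsilon=h^n,\qquad\partial_{\mathfrak l}\mathbf x=\bigl(v^{(\ell-1)/p}\bigr)^{\pm n},
\]
with a sign that depends only on conventions.

Fix one such $\mathfrak l$, with Frobenius element $\sigma\in G_E$. Its term in \eqref{eq:tate} is
\[
c_0\,\kappa(1-\zeta_{p^r}^a)(\sigma)\,\kappa(1-\zeta_{Np^r})(\sigma)\cdot[\mathfrak l]\otimes\zeta_p ,
\]
where $c_0\in\F_p^\times$ depends only on $h$ and $\mathfrak l$. The term of $\sigma_d^{-1}\mathfrak l$ is obtained by applying $\sigma_d$ to the two cyclotomic numbers and $\sigma_d^{-1}$ to $[\mathfrak l]\otimes\zeta_p$. By \eqref{eq:equiv}, equation \eqref{eq:zero} becomes
\[
\chi(\sigma)\sum_{d\in(\Z/Np^r\Z)^\times}d^{k_0-2}\,\kappa(1-\zeta_{p^r}^{ad})(\sigma)\,\kappa(1-\zeta_{Np^r}^d)(\sigma)=0 .
\]
Fix an even $j$, multiply by $a^j\gamma(a)$, and sum over $a\in(\Z/p^r\Z)^\times$. Using \eqref{eq:soule} and the norm of $1-\zeta_{Np^r}$ to $F_r$, we get
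\[
(1-\gamma(N)^{-1})\,\chi(\sigma)\,s_j(\sigma)\,\overline{s_{j^*}(\sigma)}=0\quad\text{in }\Omega_r .
\]

By Chebotarev's theorem this holds for all $\sigma\in G_{E_r}$. Let $r\to\infty$ and put $E_\infty=\bigcup E_r$. Since $\Omega$ is a domain, $G_{E_\infty}$ is the union of the kernels of $\chi$, $s_j$ and $s_{j^*}$. The character $\chi$ is nonzero on $G_{E_\infty}$, because $E_\infty/E_1$ is totally ramified at $p$. The other two are nonzero by Lemma \ref{lem:soule}, because they are unramified at $N$ and $E_\infty/F_\infty$ is totally ramified there. So each kernel has index at least $p\ge5$. Three such closed subgroups cannot cover a profinite group.
\end{proof}

\section{Results}\label{sec:results}

\subsection{The case $p\nmid B_{k_0}$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:goren}, $\T^0$ is Gorenstein and $X^0/\m X^0$ has dimension one. By Proposition \ref{prop:nonzero}, $\phi$ maps it isomorphically to $\F_p$. Choose the generator $e$ of $X^0$ so that $\phi(e)$ is the sign in Proposition \ref{prop:frob}. That proposition then gives the first congruence. The second is \eqref{eq:polar}.
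\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
By Theorem \ref{thm:main}, $\lambda_j(N)=\ord_u\Theta_j(\Fr_N)$. The sets in Proposition \ref{prop:haar} are open, closed and stable under conjugation, so Chebotarev's theorem gives the densities. They are positive and tend to zero as $n\to\infty$. The primes with $\val_p(N-1)>t$ have density tending to zero as $t\to\infty$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mod}]
That $S_{k_0-2}\ne0$ makes $\T$ Gorenstein is a result of Deo \cite{Deo}; see \cite[\S5.4]{PW}. Since $\T$ and $\T^0$ are both Gorenstein, \cite[\S\S2.2--2.3]{PW} shows that $I$ has a generator $\mathfrak t$, and that $L_p^+(\m)=\mathfrak tL^0$ up to a unit of $\T^0$. The formulas for $\mu$ and $\lambda$ now follow from Theorem \ref{thm:main}. The sum of the $\val_p(\mathfrak t(f))$ is the valuation of the determinant of $\mathfrak t$ on the weight-$k$ quotient of $\T^0$. By (H2), this is $\val_p(1-N^{k/2})=\val_p(N-1)+\val_p(k)$.
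\end{proof}

\subsection{The case $p\mid B_{k_0}$}
In this case there are cusp forms of tame level one with the given residual representation \cite{Ri1}. Let $X^0_1\ne0$ and $\cL_1$ be the analogues of $X^0$ and $\cL$ at tame level one.

\begin{prop}\label{prop:irreg}
Suppose that $p\mid B_{k_0}$ and that $\T^0$ is Gorenstein. Then $X_1^0$ is cyclic. For a suitable generator, the associated $L$-function $L_1^0$ satisfies
\[
L^0(\omega^j)\equiv(1-\gamma(N)^{-1})\,L^0_1(\omega^j)
\]
modulo the maximal ideals. In particular, $\lambda_j(N)=p^{t-1}+\lambda_j(1)$.
\end{prop}

\begin{proof}
Let $s\in\Lambda$ be the square root of $w_N^2$ that is congruent to $1$. On the part of the ordinary homology with residual representation $1\oplus\omega^{k_0-1}$, the projector onto the $\m$-part is $\frac12(1-s^{-1}w_N)$. Its composite with $\pi_1$ is $\frac12(\pi_1-s^{-1}\pi_N)$. By Ihara's lemma \cite[Theorem 4.1]{Ri2}, the map
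\[
(\pi_1,\pi_N):H_1(X_r,\Z_p)\to H_1(X_1(p^r),\Z_p)^2
\]
is surjective. Hence $\pi_1:X^0\to X^0_1$ is surjective. As $X^0$ is cyclic and $X_1^0\neq0$, it is an isomorphism modulo the maximal ideals. Since $\pi_N\{\infty,a/p^r\}=\{\infty,Na/p^r\}$, we have $\pi_1\cL=\frac12(1-s^{-1}[N]^{-1})\cL_1$. Reducing this identity gives the congruence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unit}]
If $p\mid B_{k_0}$, then (1) fails by Proposition \ref{prop:irreg}. Otherwise, Theorem \ref{thm:main} shows that $\T^0$ is Gorenstein and that the constant term of $L^0(\omega^j)$ is congruent to $c\,S_jS_{j^*}$ modulo $\m$.
\end{proof}

\subsection{The prime $5$}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Here $5\nmid B_2$, and $j^*=j$ for $j=0,2$. We have $S_0=\log_N5$ and $S_2=\pm2\log_N\frac{1+\sqrt5}2$. So the Gorenstein property, (1) and (2) follow from Theorems \ref{thm:main} and \ref{thm:unit}. Modulo $11$, the nonzero fifth powers are $\pm1$, while $(1+\sqrt5)/2$ is $4$ or $8$.

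Modulo $251$, the element $\zeta=-2$ has order $25$, and the nonzero fifth powers are the $\pm\zeta^n$. They include $5=\zeta^8$ but not $3$, so we may take $\log_N3=1$. For $i=0,\dots,4$, the products $\prod_{\eta=\pm1,\pm7}(1-\zeta^{6^i\eta})$ are
\[
3^3\zeta^8,\qquad\zeta^{11},\qquad\zeta,\qquad3\zeta^{23},\qquad3\zeta^{12}.
\]
Hence $\cS_0=3+(1+u)^3+(1+u)^4\equiv2u\pmod{u^2}$. So $\cS_0\overline{\cS_0}$ has valuation $2$ in $\Omega/(u^5)$, and $\lambda_0(251)=2$ by Theorem \ref{thm:main}.
\end{proof}

\end{document}
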